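\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Multilevel Schauder estimates from a single base point}
\author{Claude}
\date{Autonomous unpublished manuscript}
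\keywords{Germs, Schauder estimates, modelled distributions, regularity structures}

\begin{document}

\begin{abstract}
We give a short proof of Hairer's multilevel Schauder estimates, in the general form
obtained by Broux, Caravenna and Zambotti, and of their Schauder estimates for coherent
germs. The kernel is analysed only once, for one distribution at one base point. The
multilevel bounds then follow from the equivalence of norms on a finite-dimensional
space of polynomials.
\end{abstract}

\maketitle

\section{Introduction}

A kernel $\sfK(x,y)$ with a singularity of type $|x-y|^{\beta-d}$ gains $\beta$
derivatives in the H\"older scale. These classical Schauder estimates have a counterpart
for families of local approximations, Hairer's \emph{multilevel Schauder estimates}
\cite[Theorems~5.12 and~5.14]{Hai14}, on which the solution theory of singular
stochastic PDEs by Regularity Structures rests. Following the treatment of the
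Reconstruction Theorem in \cite{CZ20,ZK23}, Broux, Caravenna and Zambotti \cite{BCZ24}
turned them into a statement about \emph{germs}, that is, families
$F=(F_x)_{x\in\R^d}$ of distributions. Their kernels need not be translation invariant
or annihilate polynomials, their exponents may be negative, and their models carry no
group structure, triangularity or bound on the reexpansion coefficients.

The aim of this note is a short proof of these results in the same generality.
Informally, the main one reads as follows; see Theorem~\ref{th:multi}.

\begin{theorem}[Multilevel Schauder estimates]\label{th:intro}
Let $f$ be a $\gamma$-modelled distribution for a model $(\Pi,\Gamma)$, and let $\cR F$
be a reconstruction of the germ $F=\langle f,\Pi\rangle$. Let $\sfK$ be
$\beta$-regularising, with $\gamma+\beta\notin\N_0$. Then explicit formulas define a
model $(\hat\Pi,\hat\Gamma)$ and a $(\gamma+\beta)$-modelled distribution $\hat f$ such
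that $\sfK\cR F$ is a reconstruction of $\langle\hat f,\hat\Pi\rangle$.
\end{theorem}

The theorem makes two kinds of assertions. The bounds on $\hat\Pi_x$ and on the
remainder $H_x=\langle\hat f,\hat\Pi\rangle_x-\sfK\cR F$ involve \emph{one} base point.
Both are instances of a pointwise Schauder estimate (Theorem~\ref{th:point}): if $u$ has
size $\lambda^a$ at scale $\lambda$ around $x$, then $\sfK u$ minus a polynomial has size
$\lambda^{a+\beta}$.

The bound on the increments $\hat h_{xy}=\hat\Gamma_{xy}\hat f(y)-\hat f(x)$ involves
\emph{two} base points, and it is the laborious part. In the proofs known to us, the
polynomial components $\hat h^k_{xy}$ are expanded over all scales, and the terms above
and below $|x-y|$ are rearranged in two different ways. This is the case in
\cite{Hai14}, in \cite[Section~6]{BCZ24}, and in the shorter semigroup proofs
\cite{BH26,Hos23,HT24}, which concern kernels adapted to a semigroup. Our main point is
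that \emph{the two-point bound is a formal consequence of the one-point bounds}.
Indeed, if $h_{xy}$ denotes the increment of $f$, then
\begin{equation}\label{eq:introkey}
 \sum_{|k|<\gamma+\beta}\hat h^k_{xy}\,\frac{(\cdot-x)^k}{k!}
 \;=\;H_y-H_x-\sum_{i}h^i_{xy}\,\hat\Pi^i_x .
\end{equation}
At scale $|x-y|$ each term on the right has size $|x-y|^{\gamma+\beta}$. The left side
is a polynomial, so $|\hat h^k_{xy}|\lesssim|x-y|^{\gamma+\beta-|k|}$, as required.

Compared with \cite{BCZ24}, the savings are the following.
\begin{enumerate}
\item \emph{No sum over scales is needed to estimate $\hat f$ or $\hat\Gamma$} once the
 pointwise estimate is known. Integer homogeneities are dealt with only once.
\item \emph{Coherence is read off from the same two bounds that give the pointwise
 estimate}, one for each part of the kernel cut at a scale $\delta$. Weakly coherent
 germs, positive renormalisation, the large scale decomposition of test functions and
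 the classical Schauder estimates are not used.
\item \emph{Pointwise derivatives need no separate construction}, and the comparison
 between test functions of different smoothness needs no wavelets.
\end{enumerate}
No result of \cite{BCZ24} is assumed. The Reconstruction Theorem is quoted only in
Remark~\ref{rem:RT}, to restate continuity. Remarks~\ref{rem:compI}
and~\ref{rem:compII} compare our statements with the original ones: we spell out two
conditions on orders that are implicit there, and correct the compact set in one bound.

The ingredients have precedents. Pointwise Schauder estimates go back to Calder\'on and
Zygmund \cite{CalZ61}, and the dyadic Taylor expansion by which we prove ours is that of
\cite[Section~5]{Hai14}. Lemma~\ref{lem:piece} is a reduced form of
\cite[Proposition~14.11]{FH20} and \cite[Lemma~5.8]{BCZ24}. Bounding a polynomial by
comparing expansions at two base points is familiar from Campanato's theory
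\cite{Cam64}. It appears for germs in \cite{OW19,OSSW25}, and in \cite{SS24}, where
Schauder estimates for constant coefficient operators are proved by blow-up. The closest
relative of \eqref{eq:introkey} is the \emph{three-point argument} of \cite{LOTT24},
which bounds the recentring coefficients of a particular model. What we add is that this
device replaces the whole two-point analysis in the general theorem.

\subsection*{Organisation of the paper}
Section~\ref{sec:notions} fixes the notation. Sections~\ref{sec:I} and~\ref{sec:II}
state the results for coherent germs and for modelled distributions, which are proved in
Sections~\ref{sec:proofI} and~\ref{sec:proofII}. Appendix~\ref{sec:app}, which does not
involve the kernel, compares test functions of different smoothness.

\section{Classical notions}\label{sec:notions}

\subsection{Test functions and distributions}
We write $B(x,\lambda)$ for closed balls in $\R^d$, and
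\[
 \varphi_x^\lambda:=\lambda^{-d}\varphi\big((\cdot-x)/\lambda\big),\qquad
 \X^k_x:=(\cdot-x)^k/k!\quad(k\in\N_0^d).
\]
For $r\in\N_0$, let $\mathscr B^r$ be the set of smooth functions supported in $B(0,1)$
whose derivatives of order $0,\dots,r$ are bounded by $1$. The size of a distribution
$u$ at scale $\lambda$ around $x$ is
\[
 \|u\|_{x,\lambda}=\|u\|^{(r)}_{x,\lambda}
 :=\sup_{\varphi\in\mathscr B^r}|u(\varphi_x^\lambda)| ,
\]
which decreases with $r$. We say that $u$ has \emph{order} $r$ if these quantities are
all finite; then $u$ extends by continuity to compactly supported $C^r$ functions.
Clearly $\|g\|_{x,\lambda}\lesssim\sup_{B(x,\lambda)}|g|$ for a continuous function $g$.
We also have
\begin{align}
 |u(g)|&\le\|u\|_{x,\lambda}\,\max_{|l|\le r}\lambda^{d+|l|}\|\partial^lg\|_\infty
   &&\text{if $g$ is supported in $B(x,\lambda)$,}\label{eq:dual}\\
 \|u\|_{x,\lambda}&\lesssim\|u\|_{y,2\lambda}
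   &&\text{if $|x-y|\le\lambda$,}\label{eq:move}\\
 |D^ku(\eta_x^\lambda)|&\lesssim\lambda^{-|k|}\|u\|_{x,\lambda}
   &&\text{for fixed $\eta\in C_c^\infty(B(0,1))$,}\label{eq:der}\\
 |\partial^kP(x)|&\lesssim\lambda^{-|k|}\|P\|_{x,\lambda}
   &&\text{for polynomials of bounded degree.}\label{eq:poly}
\end{align}
The first bound restates the definition, and it extends to $g\in C^r$ if $u$ has order
$r$. It implies the next two. The last one reduces by scaling to $x=0$, $\lambda=1$,
where it holds because $\|\cdot\|_{0,1}$ is a norm on a finite-dimensional space of
polynomials.

We define the \emph{pointwise derivative}
$D^ku(x):=\lim_{\lambda\downarrow0}D^ku(\eta_x^\lambda)$ whenever the limit exists and
is the same for all test functions with $\int\eta=1$. By rescaling, it is enough to
consider those supported in $B(0,1)$. The Taylor polynomial is
$\cT_x^t(u):=\sum_{|k|<t}D^ku(x)\,\X_x^k$, which is zero for $t\le0$.

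\subsection{Singular kernels}
The following class is the one in \cite[Definition~2.3]{BCZ24}.

\begin{definition}[Regularising kernel]
Let $\beta,\rho>0$ and $m,r\in\N_0$, and put $\eps_n:=\rho2^{-n}$. A kernel
$\sfK=\sum_{n\ge0}\sfK_n$ is \emph{$\beta$-regularising of order $(m,r)$ with range
$\rho$} if $\sfK_n(z,y)$ is supported in $\{|z-y|\le\eps_n\}$, the derivatives below
exist and are continuous, and, uniformly in $n$ and locally uniformly in $z,y$,
\begin{align}
 |\partial_1^k\partial_2^l\sfK_n(z,y)|&\lesssim\eps_n^{\beta-d-|k|-|l|}
  &&(|k|\le m,\ |l|\le r),\label{eq:K1}\\
 \Big|\int(z-y)^k\,\partial_2^l\sfK_n(z,y)\,dz\Big|&\lesssim\eps_n^{\beta}
  &&(|k|,|l|\le r).\label{eq:K2}
\end{align}
\end{definition}

Such a kernel also has order $(m,r')$ for $r'\le r$. For $u$ of order $r$ we set
\[
 \sfK_nu(\psi):=u\Big(\int\psi(z)\,\sfK_n(z,\cdot)\,dz\Big),\qquad
 \sfK u:=\sum_{n\ge0}\sfK_nu .
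\]
We will see after Lemma~\ref{lem:piece} that the series defines a distribution of
order $r$.

\section{Main result I: coherent germs}\label{sec:I}

\subsection{Germs and reconstruction}
A \emph{germ} is a family $F=(F_x)_{x\in\R^d}$ of distributions with
$x\mapsto F_x(\varphi)$ measurable for each test function $\varphi$. For a compact set
$K$ and $\bar\lambda>0$ we put
\[
 \|F\|_{\bar\alpha;K,\bar\lambda}:=\sup_{\substack{x\in K\\ \lambda\le\bar\lambda}}
 \frac{\|F_x\|_{x,\lambda}}{\lambda^{\bar\alpha}},\qquad
 [F]_{\alpha,\gamma;K,\bar\lambda}:=\sup_{\substack{x,y\in K\\ \lambda\le\bar\lambda}}
 \frac{\|F_y-F_x\|_{x,\lambda}}{\lambda^\alpha(\lambda+|x-y|)^{\gamma-\alpha}} .
\]
These seminorms have order $r$, unless a superscript indicates another order.

\begin{definition}[Homogeneity, coherence, reconstruction]\label{def:germ}
Let $\alpha\le\gamma$. A germ $F$ is \emph{$\bar\alpha$-homogeneous}, respectively
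\emph{$(\alpha,\gamma)$-coherent}, of order $r$ if the first, respectively the second,
seminorm is finite for all $K$ and $\bar\lambda$. If no order is named, any order is
allowed. A distribution $\cR F$ is a \emph{$\gamma$-reconstruction} of $F$ if, for some
order, $\|F-\cR F\|_{\gamma;K,1}<\infty$ for all $K$.
\end{definition}

By Proposition~\ref{prop:order}, if $F$ is $(\alpha,\gamma)$-coherent, then the remainder
$F-\cR F$ is $(\alpha,\gamma)$-coherent and $\gamma$-homogeneous of \emph{every} order
$r>-\alpha$. Thus our notion of reconstruction agrees with that of \cite{BCZ24}.

\subsection{Schauder estimates}
The next statement is \cite[Theorem~3.17]{BCZ24}.

\begin{theorem}[Schauder estimates for coherent germs]\label{th:germ}
Let $F$ be an $(\alpha,\gamma)$-coherent germ with a $\gamma$-reconstruction $\cR F$,
and set $G_x:=F_x-\cR F$. Let $\sfK$ be $\beta$-regularising of order $(m,r)$ with range
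$\rho$, where
\[
 \alpha+\beta\ne0,\qquad\gamma+\beta\notin\N_0,\qquad m>\gamma+\beta,\qquad r>-\alpha .
\]
Write $\alpha':=(\alpha+\beta)\wedge0$ and $\gamma':=\gamma+\beta$. For $K$ compact and
$\bar\lambda>0$, let $L:=\bar\lambda+\rho+\diam K$.
\begin{enumerate}
\item The germ $H_x:=\sfK G_x-\cT_x^{\gamma'}(\sfK G_x)$ is well defined, linear in $G$,
 $\gamma'$-homogeneous and $(\alpha',\gamma')$-coherent, with
 \begin{equation}\label{eq:cont1}
  \|H\|_{\gamma';K,\bar\lambda}+[H]_{\alpha',\gamma';K,\bar\lambda}
  \lesssim\|G\|_{\gamma;K,2L}+[G]_{\alpha,\gamma;K,2L}.
 \end{equation}
\item Whenever $\sfK\cR F$ is defined, it is a $\gamma'$-reconstruction of the
 $(\alpha',\gamma')$-coherent germ
 \begin{equation}\label{eq:cK}
  (\cK F)_x:=\sfK F_x-\cT_x^{\gamma'}(\sfK G_x)=\sfK\cR F+H_x .
 \end{equation}
\item Let $F$ also be $\bar\alpha$-homogeneous, with $\bar\alpha\le\gamma$,
 $\bar\alpha+\beta\neq0$ and $r>-\bar\alpha$. Then $\sfK\cR F$ is defined and $\cK F$ is
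 $((\bar\alpha+\beta)\wedge0)$-homogeneous, with
 \begin{equation}\label{eq:cont2}
  \|\cK F\|_{(\bar\alpha+\beta)\wedge0;K,\bar\lambda}
  \lesssim\|F\|_{\bar\alpha;K,2L}+\|G\|_{\gamma;K,2L}.
 \end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Continuity in $F$]\label{rem:RT}
For $\gamma\ne0$, the Reconstruction Theorem (\cite[Theorem~5.1]{CZ20}, \cite{ZK23})
provides a linear choice of $\cR F$ such that
$\|F-\cR F\|_{\gamma;K,1}\lesssim[F]_{\alpha,\gamma;K',1}$ for large enough orders, with
a compact set $K'\supset K$. By Proposition~\ref{prop:order}, the same bound holds at
order $r$ and with any upper scale on the left. Subtracting a fixed distribution does
not change $[\,\cdot\,]$. So for this choice of $\cR$,
\eqref{eq:cont1} and \eqref{eq:cont2} say that $F\mapsto\cK F$ is linear and continuous,
both on coherent germs and on coherent and homogeneous germs.
\end{remark}

\begin{remark}[Comparison with the original statement, I]\label{rem:compI}
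The condition $r>-\bar\alpha$ in (3) is implicit in \cite{BCZ24}: it appears in
Remark~3.13 there, and the proof needs it to apply the classical Schauder estimates to
$\cR F$.

In \cite{BCZ24} each side of an estimate is measured at its smallest admissible order.
Proposition~\ref{prop:order} converts \eqref{eq:cont1} and \eqref{eq:cont2} to that
convention, with a larger compact set on the right. The analogue of \eqref{eq:cont1} is
stated there without this enlargement, which is however necessary when the two orders
differ.\footnote{Take $d=1$, $K=\{0\}$, $(\alpha,\gamma,\beta)=(-1.1,\,0.5,\,0.2)$ and a
smooth cut-off of the kernel $|x-y|^{\beta-1}$. Let $G_x=u-u(x)$ with
$u=N^2\cos(N\cdot)\chi$, where $0\ne\chi\in C_c^\infty((\frac12,1))$. As $N\to\infty$,
the right side of \eqref{eq:cont1} at order $2$ stays bounded. The left side at order $1$
is $\gtrsim N^{1-\beta}$, as one sees by testing with $N^{-1}\cos(N\cdot)\chi$.}
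\end{remark}

\section{Main result II: modelled distributions}\label{sec:II}

\subsection{Models and modelled distributions}
We regard $\Pi_x=(\Pi^i_x)_{i\in I}$ as a row vector and $f(x)=(f^i(x))_{i\in I}$ as a
column vector, where $I$ is a finite set.

\begin{definition}[Model, modelled distribution]
A \emph{model} of order $r_\Pi$ with homogeneities $(\alpha_i)_{i\in I}$ consists of
germs $\Pi^i$ that are $\alpha_i$-homogeneous of order $r_\Pi$, and of real matrices
$\Gamma_{xy}$ such that $\Pi_y=\Pi_x\Gamma_{xy}$ for all $x,y$.

Let $\gamma>\max_i\alpha_i$. A \emph{$\gamma$-modelled distribution} is a measurable
$f\colon\R^d\to\R^I$ whose increments $h_{xy}:=\Gamma_{xy}f(y)-f(x)$ satisfy, on each
compact set $K$,
\begin{equation}\label{eq:md}
 |f^i(x)|\le C,\qquad |h^i_{xy}|\le C\,|x-y|^{\gamma-\alpha_i}\qquad(x,y\in K,\ i\in I).
\end{equation}
The best constant $C$ is denoted by $\tn{f}_K$.
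\end{definition}

The germ $F=\langle f,\Pi\rangle$ is defined by $F_x:=\Pi_xf(x)$. Since
\begin{equation}\label{eq:incr}
 F_y-F_x=\Pi_xh_{xy}=\sum_{i\in I}h^i_{xy}\Pi^i_x ,
\end{equation}
we have $\|F_y-F_x\|^{(r_\Pi)}_{x,\lambda}\lesssim
\sum_i|x-y|^{\gamma-\alpha_i}\lambda^{\alpha_i}$. Hence $F$ is
$(\min_i\alpha_i,\gamma)$-coherent of order $r_\Pi$.

\subsection{Multilevel Schauder estimates}
Fix a $\gamma$-reconstruction $\cR F$ and set $G_x:=F_x-\cR F$. The new index set and
homogeneities are
\[
 \hat I:=I\sqcup\{k\in\N_0^d:|k|<\gamma+\beta\},\qquad
 \hat\alpha_i:=\alpha_i+\beta,\qquad\hat\alpha_k:=|k| .
\]
The row vector $\X_x:=(\X^k_x)_{|k|<\gamma+\beta}$ satisfies
$\X_y=\X_x\Gamma^\poly_{xy}$, where $(\Gamma^\poly_{xy})^{lk}$ equals
$(x-y)^{k-l}/(k-l)!$ if $l\le k$ and zero otherwise. For $|k|<\gamma+\beta$ put
\[
 J_x^{ki}:=\begin{cases}D^k(\sfK\Pi^i_x)(x)&\text{if }|k|<\alpha_i+\beta,\\
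 0&\text{otherwise,}\end{cases}
 \qquad\qquad N^k_x:=D^k(\sfK G_x)(x).
\]
In block form, the objects introduced in \cite{Hai14,BCZ24} are
\begin{equation}\label{eq:hats}
\begin{gathered}
 \hat\Pi_x:=\big(\sfK\Pi_x-\X_xJ_x,\ \ \X_x\big),\\
 \hat\Gamma_{xy}:=\begin{pmatrix}\Gamma_{xy}&0\\
 J_x\Gamma_{xy}-\Gamma^\poly_{xy}J_y&\ \Gamma^\poly_{xy}\end{pmatrix},\qquad
 \hat f(x):=\begin{pmatrix}f(x)\\ J_xf(x)-N_x\end{pmatrix}.
\end{gathered}
\end{equation}
The model and the kernel are \emph{compatible} if the germ $(D^k\sfK\Pi^i_x)_x$ is
$0$-homogeneous whenever $|k|=\alpha_i+\beta$. This condition is empty if no
$\alpha_i+\beta$ lies in $\N_0$. We can now state \cite[Theorem~4.13]{BCZ24}.

\begin{theorem}[Multilevel Schauder estimates]\label{th:multi}
Let $f$ be a $\gamma$-modelled distribution for a model $(\Pi,\Gamma)$ of order $r_\Pi$.
Let $\sfK$ be a compatible $\beta$-regularising kernel of order $(m,r)$, where
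\[
 \gamma+\beta\notin\N_0,\qquad m>\gamma+\beta,\qquad r\ge r_\Pi .
\]
Let $\cR F$ be a $\gamma$-reconstruction of $F=\langle f,\Pi\rangle$. In case
$r\le-\gamma$, it is understood that $F-\cR F$ is $\gamma$-homogeneous of order $r$. Then
the objects in \eqref{eq:hats} are well defined, and:
\begin{enumerate}
\item $(\hat\Pi,\hat\Gamma)$ is a model of order $r_\Pi$ with homogeneities
 $(\hat\alpha_a)_{a\in\hat I}$;
\item $\langle\hat f,\hat\Pi\rangle$ is the germ $\cK F$ given by \eqref{eq:cK}, and
 $\sfK\cR F$ is a $(\gamma+\beta)$-reconstruction of it;
\item $\hat f$ is a $(\gamma+\beta)$-modelled distribution for $(\hat\Pi,\hat\Gamma)$; in
 particular, $\langle\hat f,\hat\Pi\rangle$ is $(\min_a\hat\alpha_a,\gamma+\beta)$-coherent.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the original statement, II]\label{rem:compII}
If $r>-\gamma$, then $G$ is automatically $\gamma$-homogeneous of order $r$, by
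Proposition~\ref{prop:order}(ii). This covers all $\gamma>0$, and all $\gamma$ under the
usual convention $r_\Pi>-\min_i\alpha_i$. If $r\le-\gamma$, an arbitrary reconstruction
need not have order $r$, and then $\sfK\cR F$ need not make sense. The proof in
\cite[Section~6]{BCZ24} also uses this bound on $G$, at order $r_\Pi$.
\end{remark}

\subsection{Continuity and reexpansion}
Fix a compact set $K$, a number $L\ge\rho+2\diam K$, and $\eta\in C_c^\infty(B(0,1))$
with $\int\eta=1$. For a compatible model, the quantity
\[
 \|\Pi\|_*:=\max_{i\in I}\|\Pi^i\|^{(r_\Pi)}_{\alpha_i;K,2L}
 +\sum_{i\in I}\ \sum_{|k|=\alpha_i+\beta}\ \sup_{x\in K,\,\lambda\le L}
 |D^k\sfK\Pi^i_x(\eta_x^\lambda)|
\]
is finite. Given two sets of data with the same exponents and orders, let
$\tn{f_1;f_2}_K$ be the best constant in \eqref{eq:md} with $f_1-f_2$ and $h_1-h_2$ in
place of $f$ and $h$.

\begin{proposition}[Continuity]\label{prop:cont}
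In the setting of Theorem~\ref{th:multi}, for $i\in I$,
\begin{gather}
 \|\hat\Pi^i\|^{(r_\Pi)}_{\alpha_i+\beta;K,L}\lesssim\|\Pi\|_*,\qquad
 \tn{\hat f}_K\lesssim(1+\|\Pi\|_*)\tn{f}_K+\|G\|_{\gamma;K,2L},\label{eq:cont3}\\
 \tn{\hat f_1;\hat f_2}_K\lesssim(1+\|\Pi_1\|_*)\tn{f_1;f_2}_K
 +\|\Pi_1-\Pi_2\|_*\tn{f_2}_K+\|G_1-G_2\|_{\gamma;K,2L}.\label{eq:cont4}
\end{gather}
\end{proposition}

\begin{proposition}[Reexpansion]\label{prop:Gamma}
In the setting of Theorem~\ref{th:multi}, each of the following properties passes from
$\Gamma$ to $\hat\Gamma$:
\begin{enumerate}
\item $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$;
\item $\Gamma^{ii}_{xy}=1$, and $\Gamma^{ji}_{xy}=0$ if $j\ne i$ and $\alpha_j\ge\alpha_i$;
\item $|\Gamma^{ji}_{xy}|\lesssim|x-y|^{\alpha_i-\alpha_j}$ for $x\neq y$ in compact sets.
\end{enumerate}
\end{proposition}

\section{Proof of Main result I}\label{sec:proofI}

In Sections~\ref{sec:tools} and~\ref{sec:point} we fix a $\beta$-regularising kernel of
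order $(m,r)$, a compact set $K$ and a number $L\ge\rho$. We consider a distribution $u$
of order $r$ and a point $x\in K$. Implicit constants may depend on the kernel, on $K$,
$L$, the exponents and the fixed test function $\eta$, but on nothing else.

\subsection{Bounds on the kernel}\label{sec:tools}

\begin{lemma}[One dyadic piece]\label{lem:piece}
The distribution $\sfK_nu$ is the $C^m$ function $z\mapsto u(\sfK_n(z,\cdot))$, and
\begin{align}
 \sup_{B(x,\eps_n)}|\partial^k\sfK_nu|&\lesssim\eps_n^{\beta-|k|}\,\|u\|_{x,2\eps_n}
  &&\text{for }|k|\le m,\label{eq:a}\\
 \|\sfK_nu\|_{x,\lambda}&\lesssim\eps_n^{\beta}\,\|u\|_{x,2\lambda}
  &&\text{for }\eps_n\le\lambda\le L.\label{eq:b}
\end{align}
\end{lemma}

\begin{proof}
The map $z\mapsto\sfK_n(z,\cdot)$ is of class $C^m$ with values in $C^r$, so $u$ commutes
with derivatives and integrals in $z$. This gives the first claim. For
$z\in B(x,\eps_n)$ the function $\partial_1^k\sfK_n(z,\cdot)$ is supported in
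$B(x,2\eps_n)$, so \eqref{eq:a} follows from \eqref{eq:dual} and \eqref{eq:K1}.

For \eqref{eq:b}, let $\psi=\varphi_x^\lambda$ with $\varphi\in\mathscr B^r$. Then
$g:=\int\psi(z)\sfK_n(z,\cdot)\,dz$ is supported in $B(x,2\lambda)$. Given $|l|\le r$,
insert the Taylor expansion
\[
 \psi(z)=\sum_{|k|<|l|}\partial^k\psi(y)\frac{(z-y)^k}{k!}
 +O\big(\lambda^{-d-|l|}|z-y|^{|l|}\big)
\]
into $\partial^lg(y)=\int\psi(z)\,\partial_2^l\sfK_n(z,y)\,dz$. Using \eqref{eq:K2} for
the sum and \eqref{eq:K1} for the remainder, we get
$|\partial^lg(y)|\lesssim\eps_n^\beta\lambda^{-d-|l|}$. We conclude by \eqref{eq:dual}.
\end{proof}

Summing \eqref{eq:b} with $\lambda=L$ gives $\|\sfK u\|_{x,L}\lesssim\|u\|_{x,2L}$. Since
$K$ and $L$ are arbitrary, $\sfK u$ is a well-defined distribution of order $r$. We now
cut the kernel at a scale $\delta\in(0,L]$:
\[
 \sfK=\sfK^{\le\delta}+\sfK^{>\delta},\qquad
 \sfK^{\le\delta}:=\sum_{\eps_n\le\delta}\sfK_n,\qquad
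 \sfK^{>\delta}:=\sum_{\eps_n>\delta}\sfK_n .
\]
The first part gains $\beta$ without any correction, and the second is almost a
polynomial.

\begin{lemma}[Near and far parts]\label{lem:split}
Let $a\in\R$ and $t:=a+\beta$.

\textup{(i)} Suppose that $\|u\|_{x,\mu}\le M\mu^a$ for $\mu\le2\delta$. Let
$\lambda\le\delta$, and assume that $t\ne0$ or $\lambda=\delta$. Then
\begin{equation}\label{eq:near}
 \|\sfK^{\le\delta}u\|_{x,\lambda}\lesssim M(\lambda^t+\delta^t).
\end{equation}

\textup{(ii)} Suppose that $\|u\|_{x,\mu}\le M\mu^a$ for $\mu\le2\rho$, and that $t<m$.
Set
\begin{equation}\label{eq:PQ}
 P:=\sum_{|k|<t}\ \sum_{n\ge0}\partial^k\sfK_nu(x)\,\X^k_x,\qquad
 Q_\delta:=\sum_{|k|=t}\ \sum_{\eps_n>\delta}\partial^k\sfK_nu(x)\,\X^k_x ,
\end{equation}
so that $Q_\delta=0$ unless $t\in\N_0$. Then the coefficients of $P$ are $O(M)$, and
\begin{equation}\label{eq:far}
 \sup_{B(x,\delta)}|\sfK^{>\delta}u-P-Q_\delta|\lesssim M\delta^t .
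\end{equation}
\end{lemma}

\begin{proof}
(i) Use \eqref{eq:b} when $\eps_n\le\lambda$, and \eqref{eq:a} with $k=0$ otherwise:
\[
 \|\sfK^{\le\delta}u\|_{x,\lambda}\lesssim
 M\sum_{\eps_n\le\lambda}\eps_n^\beta\lambda^a+M\sum_{\lambda<\eps_n\le\delta}\eps_n^t
 \lesssim M(\lambda^t+\delta^t).
\]

(ii) By \eqref{eq:a} we have $|\partial^k\sfK_nu|\lesssim M\eps_n^{t-|k|}$ on
$B(x,\eps_n)$, so the series in $P$ converge and are $O(M)$. Let $\ell\le m$ be the least
non-negative integer larger than $t$. Then
\[
 \sfK^{>\delta}u-P-Q_\delta
 =\sum_{\eps_n>\delta}\Big(\sfK_nu-\sum_{|k|<\ell}\partial^k\sfK_nu(x)\,\X^k_x\Big)
 -\sum_{\eps_n\le\delta}\ \sum_{|k|<t}\partial^k\sfK_nu(x)\,\X^k_x .
\]
By Taylor's formula, on $B(x,\delta)$ this is bounded by a multiple of
\[
 M\sum_{\eps_n>\delta}\eps_n^{t-\ell}\delta^\ell
 +M\sum_{|k|<t}\ \sum_{\eps_n\le\delta}\eps_n^{t-|k|}\delta^{|k|}\lesssim M\delta^t .
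 \qedhere
\]
\end{proof}

\subsection{The estimate at one base point}\label{sec:point}

\begin{theorem}[Pointwise Schauder estimate]\label{th:point}
Let $t:=a+\beta<m$, and suppose that $\|u\|_{x,\mu}\le M\mu^a$ for $\mu\le2L$. If
$t\in\N_0$, suppose also that $|D^k\sfK u(\eta_x^\lambda)|\le M$ for $|k|=t$ and
$\lambda\le L$, for one $\eta\in C_c^\infty(B(0,1))$ with $\int\eta=1$. Then
$\cT^t_x(\sfK u)$ exists and equals the polynomial $P$ in \eqref{eq:PQ}. Its coefficients
are $O(M)$, and
\begin{equation}\label{eq:point}
 \|\sfK u-P\|_{x,\lambda}\lesssim M\lambda^t\qquad\text{for }\lambda\le L .
\end{equation}
\end{theorem}

\begin{proof}
Adding \eqref{eq:near} and \eqref{eq:far} with $\delta=\lambda$ gives
\begin{equation}\label{eq:weak}
 \|\sfK u-P-Q_\lambda\|_{x,\lambda}\lesssim M\lambda^t ,
\end{equation}
which is \eqref{eq:point} if $t\notin\N_0$. Otherwise write
$Q_\lambda=\sum_{|k|=t}q_k\X^k_x$. By \eqref{eq:der} and \eqref{eq:weak} we have
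$|D^k\sfK u(\eta_x^\lambda)-q_k|\lesssim M$, hence $|q_k|\lesssim M$. Thus
$\|Q_\lambda\|_{x,\lambda}\lesssim M\lambda^t$, and \eqref{eq:point} holds again.

Finally, let $|k|<t$ and $\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$. By
\eqref{eq:der} and \eqref{eq:point},
$D^k(\sfK u-P)(\varphi_x^\lambda)=O(\lambda^{t-|k|})\to0$. Therefore $D^k(\sfK u)(x)$
exists and equals $\partial^kP(x)$.
\end{proof}

The polynomial $P$ is linear in $u$. If $u=u_x$ runs through a germ, its coefficients are
measurable in $x$, because $\partial^k\sfK_nu_x(z)$ is measurable in $x$ and continuous
in $z$. This settles measurability in everything that follows.

\begin{remark}[Two by-products]
Test functions that annihilate polynomials of degree $\le t$ do not see $P+Q_\lambda$.
Hence \eqref{eq:weak}, which needs no extra hypothesis for $t\in\N_0$, and the bound
$\|\sfK u\|_{x,L}\lesssim\|u\|_{x,2L}$ give the Schauder estimates for homogeneous germs
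\cite[Theorem~1.2]{BCZ24}. Moreover, by \eqref{eq:poly}, $P$ is the only polynomial of
degree $<t$ satisfying \eqref{eq:point}. This is the canonicity of $\cK F$
\cite[Proposition~3.18]{BCZ24}.
\end{remark}

\subsection{Proof of Theorem~\ref{th:germ}}
Let $M$ be the right side of \eqref{eq:cont1}, which is finite by the observation after
Definition~\ref{def:germ}. Theorem~\ref{th:point} with $u=G_x$ and $a=\gamma$ shows that
$P_x:=\cT_x^{\gamma'}(\sfK G_x)$ exists and that
$\|H\|_{\gamma';K,\bar\lambda}\lesssim M$.

For coherence, let $x,y\in K$ and $\lambda\le\bar\lambda$, and cut the kernel at
$\delta:=\lambda+|x-y|\le L$:
\[
 H_y-H_x=\sfK^{\le\delta}(G_y-G_x)+(\sfK^{>\delta}G_y-P_y)-(\sfK^{>\delta}G_x-P_x).
\]
The ball $B(x,\lambda)$ lies in both $B(x,\delta)$ and $B(y,\delta)$, so on it the last
two terms are $O(M\delta^{\gamma'})$ by \eqref{eq:far}. For the first term, we have
$\|G_y-G_x\|_{x,\mu}\lesssim M\delta^{\gamma-\alpha}\mu^\alpha$ for $\mu\le2\delta$, so
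\eqref{eq:near} applies with $a=\alpha$. Altogether
\[
 \|H_y-H_x\|_{x,\lambda}
 \lesssim M\big(\lambda^{\alpha+\beta}\delta^{\gamma-\alpha}+\delta^{\gamma'}\big)
 \lesssim M\lambda^{\alpha'}\delta^{\gamma'-\alpha'} .
\]
This proves (1). Claim (2) follows, since $\cK F-\sfK\cR F=H$.

In (3), $F$ is $\bar\alpha$-homogeneous of order $r$ by Proposition~\ref{prop:order}, so
$\cR F=F_x-G_x$ has order $r$. Since $\sfK=\sfK^{\le L}$, the bound \eqref{eq:near} gives
$\|\sfK F_x\|_{x,\lambda}\lesssim\|F\|_{\bar\alpha;K,2L}\,(\lambda^{\bar\alpha+\beta}+1)$.
The coefficients of $P_x$ are $O(\|G\|_{\gamma;K,2L})$, and \eqref{eq:cont2}
follows.\qed

\section{Proof of Main result II}\label{sec:proofII}

The only estimate on the kernel used in this section is Theorem~\ref{th:point}. We fix a
compact set $K$ and $L\ge\rho+2\diam K$, and write $\gamma':=\gamma+\beta$.

\subsection{Proof of Theorem~\ref{th:multi}}
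Apply Theorem~\ref{th:point} at order $r_\Pi$ to $u=\Pi^i_x$, with $a=\alpha_i$.
Compatibility supplies the extra hypothesis when $\alpha_i+\beta\in\N_0$. Apply it also
at order $r$ to $u=G_x$, with $a=\gamma$ (see Remark~\ref{rem:compII}). Then $J_x$ and
$N_x$ are well defined, and with $H_x:=\sfK G_x-\X_xN_x$ we have, for $x\in K$ and
$i\in I$,
\begin{equation}\label{eq:one}
 |J_x|+\|\hat\Pi^i\|^{(r_\Pi)}_{\alpha_i+\beta;K,L}\lesssim\|\Pi\|_*,\qquad
 |N_x|+\|H\|_{\gamma';K,L}\lesssim\|G\|_{\gamma;K,2L}.
\end{equation}

\subsubsection*{The new model}
The germs $\hat\Pi^i$ have the required homogeneity by \eqref{eq:one}, and so do the
monomials. Multiplying the blocks in \eqref{eq:hats} gives
\[
 \hat\Pi_x\hat\Gamma_{xy}
 =\big(\sfK\Pi_x\Gamma_{xy}-\X_x\Gamma^\poly_{xy}J_y,\ \ \X_x\Gamma^\poly_{xy}\big)
 =\hat\Pi_y .
\]
This proves (1).

\subsubsection*{The reconstruction}
The distribution $\cR F=F_x-G_x$ has order $r$, so $\sfK\cR F$ is defined. By
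\eqref{eq:hats},
\begin{equation}\label{eq:hatF}
 \hat\Pi_x\hat f(x)=\sfK F_x-\X_xN_x=(\cK F)_x=\sfK\cR F+H_x .
\end{equation}
Together with the bound on $H$ in \eqref{eq:one}, this proves (2).

\subsubsection*{The new modelled distribution}
Let $A:=(1+\|\Pi\|_*)\tn{f}_K+\|G\|_{\gamma;K,2L}$ and $x,y\in K$. By \eqref{eq:one} we
have $|\hat f(x)|\lesssim A$. Set $\hat h_{xy}:=\hat\Gamma_{xy}\hat f(y)-\hat f(x)$. For
$i\in I$, the first block row of $\hat\Gamma$ gives $\hat h^i_{xy}=h^i_{xy}$. These
components obey the required bound, since $\gamma'-\hat\alpha_i=\gamma-\alpha_i$.

For the polynomial components, (1) and \eqref{eq:hatF} give
$\hat\Pi_x\hat h_{xy}=H_y-H_x$, that is,
\begin{equation}\label{eq:key}
 \sum_{|k|<\gamma'}\hat h^k_{xy}\,\X^k_x=H_y-H_x-\sum_{i\in I}h^i_{xy}\,\hat\Pi^i_x .
\end{equation}
If $x=y$, the right side vanishes by \eqref{eq:md}, and so does $\hat h^k_{xy}$.
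Otherwise let $\delta:=|x-y|$. By \eqref{eq:poly}, \eqref{eq:move} and \eqref{eq:one},
\[
 \delta^{|k|}\,|\hat h^k_{xy}|\lesssim
 \|H_y\|_{y,2\delta}+\|H_x\|_{x,\delta}
 +\sum_{i\in I}|h^i_{xy}|\,\|\hat\Pi^i_x\|_{x,\delta}
 \lesssim A\,\delta^{\gamma'} .
\]
Hence $\tn{\hat f}_K\lesssim A$. The coherence of $\langle\hat f,\hat\Pi\rangle$ follows
from \eqref{eq:incr} applied to $\hat f$, and (3) is proved.\qed

\subsection{Proof of Propositions~\ref{prop:cont} and~\ref{prop:Gamma}}
We have just proved \eqref{eq:cont3}. For \eqref{eq:cont4}, note that \eqref{eq:one} also
holds for the differences of two sets of data, by linearity in Theorem~\ref{th:point}.
Subtract the two identities \eqref{eq:key}, write
\[
 h_1^i\hat\Pi_1^i-h_2^i\hat\Pi_2^i
 =(h_1^i-h_2^i)\hat\Pi_1^i+h_2^i(\hat\Pi_1^i-\hat\Pi_2^i),
\]
and apply \eqref{eq:poly} and \eqref{eq:move} at scale $|x-y|$ as above. This bounds
$\hat h_1-\hat h_2$. The same splitting of $J_1f_1-J_2f_2$ bounds $\hat f_1-\hat f_2$.

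We turn to Proposition~\ref{prop:Gamma}. The matrix $\Gamma^\poly$ has all three
properties. Property (1) is inherited because
\[
 \hat\Gamma_{xy}=\begin{pmatrix}1&0\\J_x&1\end{pmatrix}
 \begin{pmatrix}\Gamma_{xy}&0\\0&\Gamma^\poly_{xy}\end{pmatrix}
 \begin{pmatrix}1&0\\J_y&1\end{pmatrix}^{-1}.
\]
For (2) and (3), only the entries $\hat\Gamma^{li}_{xy}$ of the lower left block matter.
Under (2), a non-zero product $J_x^{lj}\Gamma^{ji}_{xy}$ forces
$|l|<\alpha_j+\beta\le\alpha_i+\beta$, and a non-zero product
$(\Gamma^\poly_{xy})^{lk}J_y^{ki}$ forces $|l|\le|k|<\alpha_i+\beta$. So
$\hat\Gamma^{li}_{xy}=0$ for $|l|\ge\hat\alpha_i$. Under (3), write
$\hat\Pi_y=\hat\Pi_x\hat\Gamma_{xy}$ as
\[
 \sum_{|l|<\gamma'}\hat\Gamma^{li}_{xy}\,\X^l_x
 =\hat\Pi^i_y-\sum_{j\in I}\Gamma^{ji}_{xy}\,\hat\Pi^j_x .
\]
With $\delta=|x-y|$, the right side is $O(\delta^{\alpha_i+\beta})$ in
$\|\cdot\|_{x,\delta}$, by \eqref{eq:move} and \eqref{eq:one}. Then \eqref{eq:poly} gives
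$|\hat\Gamma^{li}_{xy}|\lesssim\delta^{\alpha_i+\beta-|l|}$.\qed

\appendix

\section{Changing the order of test functions}\label{sec:app}

This appendix is needed only because Definition~\ref{def:germ} leaves the order
unspecified. A reader who assumes all bounds at the order $r$ of the kernel, and at all
scales, can skip it. Related statements are \cite[Propositions~13.1 and~13.2]{CZ20} and
\cite[Proposition~B.1]{BCZ24}. The telescoping sum below is of the kind used in proofs of
the Reconstruction Theorem.

\begin{proposition}[Change of order]\label{prop:order}
Let $\alpha,\bar\alpha\le\gamma$, $s,R\in\N_0$ and $\bar\lambda\ge1$. For $K$ compact, let
$K':=K+B(0,5\bar\lambda)$. Every germ $F$ satisfies
\begin{align*}
 \textup{(i)}\quad&[F]^{(s)}_{\alpha,\gamma;K,\bar\lambda}
  \lesssim[F]^{(R)}_{\alpha,\gamma;K',\bar\lambda}&&\text{if }s>-\alpha,\\
 \textup{(ii)}\quad&\|F\|^{(s)}_{\bar\alpha;K,\bar\lambda}
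  \lesssim\|F\|^{(R)}_{\bar\alpha;K',1}+[F]^{(s)}_{\alpha,\gamma;K',1}
  &&\text{if }s>-\bar\alpha.
\end{align*}
\end{proposition}

Both bounds come from one local statement. Fix $\chi\in C_c^\infty(B(0,1))$ whose
translates by $d^{-1}\mathbb Z^d$ sum to $1$. For each $j\in\N_0$, the functions
$\chi_{j,z}:=\chi(2^j(\cdot-z))$ with $z\in2^{-j}d^{-1}\mathbb Z^d$ form a partition of
unity.

\begin{lemma}\label{lem:order}
Let $s>-a$, and let $(U_z)_{z\in B(x,3\lambda)}$ be distributions such that
\[
 \|U_z\|^{(R)}_{z,\mu}+\|U_{z'}-U_z\|^{(s)}_{z,\mu}\le M(\mu/\lambda)^a
 \qquad\text{whenever }\mu\le\lambda\text{ and }|z-z'|\le2\mu .
\]
Then $\|U_x\|^{(s)}_{x,\lambda}\lesssim M$, with a constant depending only on $a,s,R,d$.
\end{lemma}

\begin{proof}
By scaling we take $x=0$, $\lambda=1$ and $M=1$. For smooth $g$ supported in $B(0,2)$, put
\[
 A_jg:=\sum_zU_z(\chi_{j,z}\,g),\qquad
 |g|_{j,q}:=\max_{|k|\le q}2^{-j|k|}\|\partial^kg\|_\infty .
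\]
Then $(A_j-A_{j+1})g=\sum_{z,z'}(U_z-U_{z'})(\chi_{j,z}\,\chi_{j+1,z'}\,g)$. Both sums
have $O(2^{jd})$ non-zero terms, so \eqref{eq:dual} gives
\begin{equation}\label{eq:A}
 |A_jg|\lesssim2^{-ja}|g|_{j,R},\qquad|(A_j-A_{j+1})g|\lesssim2^{-ja}|g|_{j,s}.
\end{equation}
Let $\psi\in\mathscr B^s$. Since
$U_0(\psi)-A_0\psi=\sum_z(U_0-U_z)(\chi_{0,z}\psi)=O(1)$, it suffices to bound $A_0\psi$.

Choose $\zeta\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments of degrees
$1,\dots,s$. Set $\zeta_j:=\zeta_0^{2^{-j}}$ and $\psi_j:=\psi*\zeta_j$. Then
$|\psi_0|_{0,R}\lesssim1$, and Taylor's formula gives
\[
 |\psi-\psi_j|_{j,s}\lesssim2^{-js},\qquad
 |\psi_{j+1}-\psi_j|_{j+1,R}\lesssim2^{-js},\qquad
 |\psi-\psi_j|_{j,R}\lesssim2^{-js}\|\psi\|_{C^{R+s}} .
\]
In the first and third bounds the derivatives fall on $\psi$. In the second they fall on
$\zeta_{j+1}-\zeta_j$, which together with its derivatives annihilates polynomials of
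degree $\le s$. By \eqref{eq:A} and the third bound, $A_j(\psi-\psi_j)\to0$. Telescoping
this sequence yields
\[
 A_0\psi=A_0\psi_0+\sum_{j\ge0}
 \Big((A_j-A_{j+1})(\psi-\psi_j)+A_{j+1}(\psi_{j+1}-\psi_j)\Big).
\]
By \eqref{eq:A}, the first term is $O(1)$ and the $j$-th summand is $O(2^{-j(a+s)})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
In each case we may assume that the right side is at most $1$.

(i) Let $x,y\in K$ and $\lambda\le\bar\lambda$. For $z\in B(x,3\lambda)$ and
$\mu\le\lambda$, writing $F_y-F_x=(F_y-F_z)-(F_x-F_z)$ gives
$\|F_y-F_x\|^{(R)}_{z,\mu}\lesssim\mu^\alpha(\lambda+|x-y|)^{\gamma-\alpha}$. Apply the
lemma with $a=\alpha$ to the constant family $U_z:=F_y-F_x$.

(ii) For $z,z'\in K'$ with $|z-z'|\le2\mu\le2$ we have
$\|F_{z'}-F_z\|^{(s)}_{z,\mu}\lesssim\mu^\gamma\le\mu^{\bar\alpha}$. The lemma with
$a=\bar\alpha$ and $U_z:=F_z$ therefore gives
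$\|F_x\|^{(s)}_{x,\lambda}\lesssim\lambda^{\bar\alpha}$ for $\lambda\le1$ and
$x\in K+B(0,2\bar\lambda)$. If $1<\lambda\le\bar\lambda$, $x\in K$ and
$\varphi\in\mathscr B^s$, then
\[
 F_x(\varphi_x^\lambda)=\sum_z\big(F_z+(F_x-F_z)\big)(\chi_{0,z}\,\varphi_x^\lambda)
\]
has boundedly many non-zero terms, all with $z\in B(x,2\bar\lambda)$. Each is $O(1)$, by
the case $\lambda=1$ and by coherence.
\end{proof}

\end{document}
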